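# Regeneration at the Lipschitz minorant of a Lévy process: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evans and Ouaki proved that a Lévy process regenerates at the contact points of its Lipschitz minorant, and that afterwards it evolves, up to a drift, as a Lévy process conditioned to stay positive. Their proof uses Millar's decomposition of a Markov process at its minimum. We give a short proof that uses no path decomposition, no local time and not even the strong Markov property. On a grid, regeneration follows at once from independence of increments. If the Lipschitz constant on the grid is slightly increased, the grid contact points converge for deterministic reasons. The argument also removes the regularity hypothesis, provided increments are measured from the minorant. As an application we give a short derivation of the Brownian excursion law.

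## 1. Introduction

Let $X=(X_t)_{t\in\mathbb R}$ be a two-sided Lévy process with $X_0=0$, $\mathbb E|X_1|<\infty$ and $|\mathbb EX_1|<\alpha$. Its $\alpha$-Lipschitz minorant and contact set are
$$M_t=\inf_{s\in\mathbb R}\,(X_s+\alpha|s-t|),\qquad \mathcal Z=\{t: X_t\wedge X_{t-}=M_t\}.$$
Put $D_t=\inf(\mathcal Z\cap(t,\infty))$, $D=D_0$ and $Y_t=X_t+\alpha t$. Let
$$h(x)=\mathbb P(x+Y_s\ge0\text{ for all }s\ge0),$$
and, when $h(x)>0$,
$$H_t(x,dy)=\frac{h(y)}{h(x)}\,\mathbb P(x+Y_t\in dy,\ x+Y_s\ge0\text{ for }0\le s\le t).$$
We have $h(x)>0$ for every $x>0$. Indeed, $Y$ drifts to $+\infty$, so almost surely some rational $q\ge0$ satisfies $\inf_{s\ge q}(Y_s-Y_q)\ge-x$, and for each $q$ this event has probability $h(x)$.

### Known results

Abramson and Evans [1, Theorem 2.6] proved that the set $\mathcal Z$ is stationary and regenerative. The main theorem of Evans and Ouaki [5, Theorems 3.5 and 2.4] extends this to the path. (Statements and numbering follow the arXiv versions.) It assumes:

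**(R)** $0$ is regular for $(0,\infty)$ for $Y$, that is, $\inf\{t>0:Y_t>0\}=0$ a.s.

Under (R), it states that:

- $(X_{D+s}-X_D)_{s\ge0}$ is independent of $(X_s,\ s\le D)$;
- $(Y_{D+s}-Y_D)_{s\ge0}$ is Markov with transition function $H$;
- consequently, the pair $(X,\mathcal Z)$ is space-time regenerative.

The difficulty is that $D$ is not a stopping time. The proof in [5] has four ingredients.

1. From [1], $D$ is the time of the minimum of $Y$ after an auxiliary stopping time. This needs a pathwise lemma and quasi-left-continuity.
2. Results of Millar [8] give the uniqueness of that minimum and the behaviour of the path there.
3. Millar's decomposition theorem [9], which rests on general last-exit theory, gives independence and the Markov property at the minimum.
4. Two lemmas on random times [5, Section 8] extend the independence to the whole past.

One could replace step 3 by the splitting theorem of Greenwood and Pitman [6], at the price of local time and excursion theory. For Brownian motion, Leuridan [7] recently gave a different proof that $\mathcal Z$ is a renewal process. I know of no earlier proof of the general theorem that avoids a decomposition at the minimum.

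### What is new

We prove the theorem without any of these four ingredients, and in a more general form. Define
$$V^t_s=X_{D_t+s}-M_{D_t}\quad(s\in\mathbb R),\qquad V=V^0,\qquad W_s=V_s+\alpha s\quad(s\ge0).$$
Write $V^t_-$ and $V^t_+$ for the restrictions of $V^t$ to $s<0$ and $s\ge0$. Let $\mathcal G_t$ be the $\sigma$-field generated by $D_t$, $V^t_-$ and the null sets.

**Theorem 1.** *Almost surely every $D_t$ is finite, and the following hold.*

**(a)** *$V_+$ is independent of $\mathcal G_0$.*

**(b)** *For all $r,t>0$ we have $h(W_r)>0$ a.s. and*
$$\mathbb P(W_{r+t}\in dy\mid W_s,\ 0\le s\le r)=H_t(W_r,dy).$$

**(c)** *$(\mathcal G_t)_{t\in\mathbb R}$ is a filtration, and $\mathcal Z\cap(-\infty,D_t]$ is $\mathcal G_t$-measurable. For every finite $(\mathcal G_{t+})$-stopping time $\sigma$, the pair*
$$\big(V^\sigma_+,\ (\mathcal Z-D_\sigma)\cap[0,\infty)\big)$$
*is independent of $\mathcal G_{\sigma+}$, and its law does not depend on $\sigma$.*

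**(d)** *If (R) holds, then $X_D=M_D$ a.s., and $W_r>0$ a.s. for each $r>0$.*

This contains the theorem of Evans and Ouaki. Under (R), parts (c) and (d) give $X_{D_\sigma}=M_{D_\sigma}$ a.s., so $V^\sigma_s=X_{D_\sigma+s}-X_{D_\sigma}$. For $t\ge0$, the left limit of $V^t$ at $-D_t$ is a.s. $-M_{D_t}$. Hence $\mathcal G_t$ is then generated by $D_t$, $(X_s,\ s\le D_t)$ and the null sets. So (a), (b) and (d) give [5, Theorem 3.5], the entrance laws being the laws of the $W_r$. Part (c) gives [5, Theorem 2.4] and its extension to stopping times.

For $t<0$, the past must be understood through its increments, as it is in $\mathcal G_t$. Otherwise the normalisation $X_0=0$ would reveal a future increment.

Parts (a)–(c) do not assume (R). Without (R), [5, Remark 2.5] obtains space-time regeneration only for the time-reversed process.

### Tools and credit

Parts (a)–(c) use only stationary independent increments and the strong law of large numbers. Part (d) uses two more textbook facts [2].

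- *Time reversal.* For fixed $t>0$, $(Y_t-Y_{(t-s)-})_{0\le s\le t}$ has the law of $(Y_s)_{0\le s\le t}$.
- *Compensation.* Let $\Pi$ be the Lévy measure, $A\subset(0,\infty)$ a predictable random set and $\varepsilon>0$. The expected number of $t\in A$ with $X_t-X_{t-}>\varepsilon$ is $\Pi((\varepsilon,\infty))\,\mathbb E\operatorname{Leb}(A)$.

The factorisation on the grid is the classical argument for splitting a random walk at its minimum, also used for the regeneration times of Sznitman and Zerner [12]. Steepening a cone to isolate a minimiser is familiar from Ekeland's variational principle [4]. Lemma 2 makes explicit that $D$ is an honest time, as observed for Brownian motion in [5, Section 6]. Identity (5) below is a form of [5, Lemma 7.2], and is proved here.

## 2. Two lemmas

Discard a null set so that $X_s/s\to\mathbb EX_1$ as $|s|\to\infty$ and $X$ has no jump at a rational time. The function $f(t)=X_t\wedge X_{t-}$ is lower semicontinuous. For a nonempty closed set $T\subset\mathbb R$ and $a\ge\alpha$, put
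$$Z(T,a)=\{z\in T: f(z)\le f(s)+a|s-z|\text{ for all }s\in T\},$$
$$d(T,a)=\inf\big(Z(T,a)\cap[0,\infty)\big),$$
with $\inf\emptyset=\infty$. The set $Z(T,a)$ is closed, and $\mathcal Z=Z(\mathbb R,\alpha)$.

For each $u$, the function $s\mapsto f(s)+a|s-u|$ tends to $+\infty$ as $|s|\to\infty$, so it attains its minimum on $T$. By the triangle inequality,
$$\text{every minimiser of } f(s)+a|s-u| \text{ over } s\in T \text{ lies in } Z(T,a).\tag{1}$$

If $T$ is unbounded above, so is $Z(T,a)$. Indeed, given $c$, choose $u\in T$ with $u>c$ and $f(u)-au<\inf_{s\le c}(f(s)-as)$. The minimisers in (1) then exceed $c$. In particular, $D_t$ is finite and belongs to $\mathcal Z$.

Only countably many points of $\mathcal Z$ are isolated on the right. By stationarity and Fubini's theorem, $0$ is a.s. not one of them. Discarding another null set, we have
$$D=d(\mathbb R,\alpha).\tag{2}$$

We use only $T=\mathbb R$, the grids $T_n=n^{-1}\mathbb Z$, and their intersections with half-lines $(-\infty,t]$. For these, $d(T,a)$ is measurable: $d(T,a)\le u$ if and only if
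$$\inf_{z\in T\cap[0,u]}\ \sup_{s\in T}\,\big(f(z)-f(s)-a|s-z|\big)\le0,\tag{3}$$
and both variables may be restricted to rationals and endpoints.

The first lemma says that the future affects the first contact point through a single test.

**Lemma 2.** *Let $t\ge0$, $g(s)=f(s)+as$, $d=d(T,a)$ and $\ell_t=d(T\cap(-\infty,t],a)$. Then $d\le t$ if and only if*
$$\ell_t\le t\quad\text{and}\quad g(s)\ge g(\ell_t)\ \text{ for all }s\in T\cap(t,\infty).$$
*In that case $d=\ell_t$.*

*Proof.* A point $z\le t$ belongs to $Z(T,a)$ exactly when it belongs to $Z(T\cap(-\infty,t],a)$ and passes the test "$g(z)\le g(s)$ for all $s\in T\cap(t,\infty)$". So the stated condition implies $d\le t$.

Conversely, suppose $d\le t$. Then $\ell_t\le d$. The inequality defining $Z(T\cap(-\infty,t],a)$, with $z=\ell_t$ and $s=d$, reads $g(\ell_t)\le g(d)$. Since $d$ passes the test, so does $\ell_t$. Hence $\ell_t=d$. ∎

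The second lemma approximates $D$ on grids. The larger slope lets us ignore ties and the local behaviour of the path.

**Lemma 3.** *There are deterministic $a_k\downarrow\alpha$ and $n_k\to\infty$ such that $d_k=d(T_{n_k},a_k)$ satisfies $d_k\to D$ and $X_{d_k}\to M_D$ almost surely.*

*Proof.* For each real $s$ there are points $s^{(n)}\in T_n$ with $s^{(n)}\to s$ and $f(s^{(n)})\to f(s)$. Approach $s$ strictly from the right if $f(s)=X_s$, and strictly from the left otherwise.

Fix $a>\alpha$ and $z\in\mathcal Z\cap(0,\infty)$. Let $y_n$ minimise $f(s)+a|s-z|$ over $T_n$. Then $y_n\in Z(T_n,a)$ by (1). Since $z\in\mathcal Z$,
$$f(z)+(a-\alpha)|y_n-z|\ \le\ f(y_n)+a|y_n-z|\ \le\ f(z^{(n)})+a|z^{(n)}-z|\ \longrightarrow\ f(z).$$
Thus $y_n\to z$. As $z$ was arbitrary, $\limsup_n d(T_n,a)\le D$.

Take $a_k=\alpha+1/k$, and choose $n_k\ge k$ so large that $\mathbb P(d_k>D+1/k)\le2^{-k}$. By Borel–Cantelli, $\limsup_k d_k\le D$ a.s.

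On this event, suppose $d_k\to z$ along a subsequence. For every $s$ we have $f(d_k)\le f(s^{(n_k)})+a_k|s^{(n_k)}-d_k|$. So, along that subsequence,
$$f(z)\le\liminf f(d_k)\le\limsup f(d_k)\le f(s)+\alpha|s-z|.$$
Hence $z\in\mathcal Z\cap[0,D]$, and $z=D$ by (2). The whole sequence therefore converges to $D$. Taking $s=D$ gives $X_{d_k}=f(d_k)\to f(D)=M_D$. ∎

## 3. Proof of Theorem 1

For $t\ge0$, let $\mathcal F_t=\sigma(X_s:s\le t)$ and $\theta_tX=(X_{t+s}-X_t)_{s\ge0}$. The path $\theta_tX$ is independent of $\mathcal F_t$, and its law does not depend on $t$. The variable $\ell_t$ of Lemma 2 is $\mathcal F_t$-measurable.

### (a) Independence

Fix $k$. Let $C$ be the set of paths $w$ with $w_s+a_ks\ge0$ for all positive $s\in T_{n_k}$. For a grid point $t\ge0$, Lemma 2 with $T=T_{n_k}$ and $a=a_k$ gives
$$\{d_k=t\}=\{\ell_t=t\}\cap\{\theta_tX\in C\}.$$
Let $U_t=\big(t,(X_{t+s}-X_t)_{s<0}\big)$. For bounded measurable $F$ and $G$, summing over $t$ yields
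$$\mathbb E\big[G(U_{d_k})F(\theta_{d_k}X)\big]=\Big(\sum_t\mathbb E[G(U_t);\,\ell_t=t]\Big)\,\mathbb E[F(\theta_0X);\,\theta_0X\in C].$$
The right side is a product, so $U_{d_k}$ and $\theta_{d_k}X$ are independent.

By Lemma 3, $d_k\to D$, and $X_{d_k+s}-X_{d_k}\to V_s$ whenever $V$ is continuous at $s$. By Fubini's theorem, the set $S$ of times at which $V$ is a.s. continuous is dense. Independence of random vectors survives almost sure limits. Hence $(D,(V_s)_{s\in S,\,s<0})$ is independent of $(V_s)_{s\in S,\,s>0}$. Right-continuity of $V$ gives (a). ∎

From now on, $g$ and $\ell_t$ refer to $T=\mathbb R$ and $a=\alpha$. Thus $g(t)=Y_t\wedge Y_{t-}$.

### (b) The Markov property

If $h(x)>0$, let $P_x^\uparrow$ be the law of $(x+Y_s)_{s\ge0}$ conditioned to stay nonnegative. This is conditioning on an event of positive probability. By the Markov property of $Y$ at fixed times, $P_x^\uparrow$ is Markov with transition function $H$. If $h(x)=0$, let $P_x^\uparrow$ be the zero measure.

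Fix $t>0$. On $\{\ell_t\le t\}$ define the $\mathcal F_t$-measurable variable $\xi=Y_t-g(\ell_t)$. Lemma 2 and (2) give
$$\{D\le t\}=\{\ell_t\le t\}\cap\{\xi+\theta_tY\text{ stays nonnegative}\}.$$
On this event, $D=\ell_t$ and $W_{t-D+\cdot}=\xi+\theta_tY$. Let $\psi,F\ge0$ be bounded and measurable. Conditioning on $\mathcal F_t$ shows that
$$\mathbb E\big[\psi(t-D)\,F(W_{t-D+\cdot});\,D\le t\big]=\mathbb E\big[\psi(t-D)\,P^\uparrow_{W_{t-D}}(F);\,D\le t\big],$$
because both sides equal $\mathbb E[\psi(t-\ell_t)\,h(\xi)\,P_\xi^\uparrow(F);\,\ell_t\le t]$.

Integrate over $t$ and substitute $r=t-D$:
$$\int_0^\infty\psi(r)\,\mathbb E[F(W_{r+\cdot})]\,dr=\int_0^\infty\psi(r)\,\mathbb E[P^\uparrow_{W_r}(F)]\,dr.$$
Here $\psi$ is arbitrary. Let $F$ range over the indicators of a countable generating $\pi$-system that contains the whole path space. It follows that, for almost every $r>0$,
$$\operatorname{Law}(W_{r+\cdot})=\int\mathbb P(W_r\in dx)\,P^\uparrow_x.\tag{4}$$

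For such $r$, the process $(W_s)_{s\ge r}$ is Markov on $\{h>0\}$ with transition function $H$. Every finite set of positive times lies to the right of such an $r$. Since $W_0=\lim_{s\downarrow0}W_s$ adds no information, (b) follows. ∎

### (c) Space-time regeneration

For all real $z$ and $u\ne0$,
$$M_{z+u}-M_z=\min\Big\{\alpha|u|,\ \inf_{s:\,su>0}\big(X_{z+s}-M_z+\alpha|s-u|\big)\Big\}.\tag{5}$$
Indeed, the terms with $su\le0$ in the definition of $M_{z+u}$ satisfy
$$X_{z+s}+\alpha|s-u|\ \ge\ M_z+\alpha|u|\ \ge\ M_{z+u}.$$

Take $z=D_t$. By (5), each half of $V^t$ determines the same half of $M_{D_t+\cdot}-M_{D_t}$, and therefore of $\mathcal Z-D_t$. So $\mathcal Z\cap(-\infty,D_t]$ is $\mathcal G_t$-measurable. For $u\le t$, the same then holds for $D_u$, for $M_{D_u}-M_{D_t}$, and hence for $V_-^u$. Thus $(\mathcal G_t)$ is a filtration. Also, $(\mathcal Z-D_\sigma)\cap[0,\infty)$ is a fixed measurable function of $V_+^\sigma$, so it suffices to consider $V^\sigma_+$.

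By stationarity, $(D_t-t,V^t)$ has the law of $(D,V)$. By (a), $V_+^t$ is therefore independent of $\mathcal G_t$ and distributed as $V_+$.

Let $\sigma_n=2^{-n}(\lfloor2^n\sigma\rfloor+1)$ and $A\in\mathcal G_{\sigma+}$. Then $A\cap\{\sigma_n=t\}\in\mathcal G_t$. Summing over $t$ gives, for bounded measurable $F$,
$$\mathbb E[F(V_+^{\sigma_n});A]=\mathbb P(A)\,\mathbb E[F(V_+)].$$
The map $t\mapsto D_t$ is nondecreasing and right-continuous, $X$ is right-continuous, and $M$ is continuous. Hence $V_s^{\sigma_n}\to V_s^\sigma$ for every $s$. Take $F$ to be a bounded continuous function of finitely many coordinates and let $n\to\infty$. ∎

### (d) The regular case

Call $t>0$ a *left minimum* if $g(t)\le g(u)$ for all $u$ in some interval $(s,t)$ with $s<t$. By time reversal and (R), a fixed $t$ is a.s. not a left minimum. This implies $H_t(x,\{0\})=0$ for $t>0$, so $W_r>0$ a.s. by (b). By Fubini's theorem, it also implies that the left minima a.s. form a Lebesgue-null set.

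Let $\Gamma=\{t>0:\ell_t=t\}$. Suppose that $s<t$ both lie in $\Gamma$, and let $z$ minimise $g$ on $[s,t]$. Then $z$ minimises $f(u)+\alpha|u-s|$ over $[s,t]$. It also does so over $(-\infty,t]$, because $s\in Z((-\infty,s],\alpha)$. By (1), $z\ge\ell_t=t$. So every point of $\Gamma$, with at most one exception, is a left minimum. Hence $\Gamma$ is a.s. Lebesgue-null.

Define $\Gamma'$ like $\Gamma$, but replace $f(t)$ by $X_{t-}$ when computing $\ell_t$. By (3), the indicator of $\{t\in\Gamma'\}$ is a Borel function of $t$, $X_{t-}$ and $(X_q\mathbf 1_{q<t})_{q\in\mathbb Q}$. So $\Gamma'$ is predictable. It differs from $\Gamma$ only at downward jumps, so it too is null. By compensation, $\Gamma'$ a.s. contains no time of an upward jump.

If $X_D>X_{D-}$, then $D>0$, and Lemma 2 with $t=D$ gives $\ell_D=D$. Then $D$ is a time of an upward jump lying in $\Gamma'$, which has probability zero. Therefore $X_D=X_D\wedge X_{D-}=M_D$ a.s. ∎

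This completes the proof of Theorem 1.

## 4. Application: the Brownian excursion

Formula (4) also shortens the proof of the Brownian path decomposition [5, Theorem 5.7]. The original proof uses Williams' decomposition together with time inversion, last-exit and time-reversal theorems for Bessel processes, and a Laplace inversion. We decompose the path before conditioning it, so that the conditioning affects only two real random variables.

Let $X$ be standard Brownian motion with drift $\beta$, where $|\beta|<\alpha$. Put $\mu=\alpha+\beta$ and $\nu=\alpha-\beta$, and let $\zeta=\inf\{s>0:D+s\in\mathcal Z\}$.

**Theorem 4** (Evans–Ouaki). *Take three independent objects: a normalised Brownian excursion $e$, a Brownian motion $B$ from $0$ with drift $-\mu$, and a pair $(\tau,\gamma)$ with density*
$$p(t,y)=\frac{\exp(-\nu^2t/2-2\mu y)}{\sqrt{2\pi t^3}}\,\mathbf 1_{0<y<2\alpha t}.$$
*Let $\rho$ be the first time $B$ hits $-\gamma$. Then $(W_s)_{0\le s\le\zeta}$ has the law of*
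$$w_s=\begin{cases}2\alpha s+\sqrt\tau\,e(s/\tau),&0\le s\le\tau,\\[2pt] 2\alpha\tau+B_{s-\tau},&\tau\le s\le\tau+\rho.\end{cases}$$

We use two classical facts.

- *First passage* [3, 10]. Brownian motion with drift $-\nu$ started at $x>0$ hits $0$ at a time $\tau$ with density $x(2\pi t^3)^{-1/2}\exp(-(x-\nu t)^2/(2t))$. Given $\tau$, its path up to $\tau$ is a three-dimensional Bessel bridge from $x$ to $0$. It can thus be written $|(1-s/\tau)x\mathbf v+\sqrt\tau\,\mathbf b(s/\tau)|$, where $\mathbf v$ is a unit vector and $\mathbf b$ is an independent standard Brownian bridge in $\mathbb R^3$. Moreover, $|\mathbf b|$ is a normalised Brownian excursion.
- *Williams' decomposition* [11, Theorem VI.55.9]. Brownian motion with drift $\mu>0$ is obtained by running $B$ until it hits $-\gamma$ and then continuing as $-\gamma+R$. Here $B,\gamma,R$ are independent, $\gamma$ is exponential with rate $2\mu$, and $R\ge0$ is a three-dimensional Bessel process with drift $\mu$ started at $0$. In particular, $h(x)=1-\exp(-2\mu x)$.

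*Proof.* Let $x>0$. Describe $x+Y$ by the first fact until the time $\tau$ at which it meets the line $s\mapsto2\alpha s$. By the strong Markov property, the second fact describes it afterwards. This represents $x+Y$ as a path $\Phi(x,\tau,\gamma,\mathbf b,B,R)$ built from five independent objects. The map $\Phi$ is defined and continuous in $x$ for $x\ge0$.

The path stays nonnegative exactly when $\gamma\le2\alpha\tau$. So $P_x^\uparrow$ has the same representation, with the density of $(\tau,\gamma)$ changed to
$$\frac{2\mu x}{h(x)}\,\exp\Big(\nu x-\frac{x^2}{2t}\Big)\,p(t,y).$$
As $x\downarrow0$, the factor in front of $p$ tends to $1$ and stays uniformly bounded. By Fatou's lemma, $p$ is integrable. By dominated convergence, $p$ is a probability density and $P_x^\uparrow$ converges weakly to the law of $w=\Phi(0,\tau,\gamma,\mathbf b,B,R)$, where $(\tau,\gamma)$ has density $p$.

Now $W$ is continuous, $W_0=0$, and $W_r>0$ a.s. Letting $r\downarrow0$ through values for which (4) holds shows that $W$ has the law of $w$.

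It remains to locate $\zeta$. By (5), for $u>0$ we have $D+u\in\mathcal Z$ exactly when
$$W_u-2\alpha u=\min_{0\le s\le u}(W_s-2\alpha s)\qquad\text{and}\qquad W_u=\min_{s\ge u}W_s.$$
For the path $w$, the first condition fails on $(0,\tau)$ and the second fails on $[\tau,\tau+\rho)$. Both hold at $u=\tau+\rho$, because $w_s\ge2\alpha s$ on $[0,\tau]$ with equality at $\tau$, and $w_s\ge w_{\tau+\rho}$ for all $s\ge\tau$. So $\zeta$ corresponds to $\tau+\rho$. ∎
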